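\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\bA}{\mathbb A}\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\cM}{\mathcal M}\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cX}{\mathcal X}\newcommand{\cU}{\mathcal U}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}\newcommand{\DM}{\mathrm{DM}}\newcommand{\DT}{\mathrm{DT}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Aut}{Aut}
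\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Integral Chow rings in genus two]{Weights and integral Chow rings of\\ moduli of pointed stable curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integral Chow ring of $\Mb_{2,n}$ is isomorphic to its even integral cohomology ring exactly when $n\le 9$. In this range we give explicit generators and characterize the relations, and we show that the Chow ring determines the odd cohomology and the higher Chow groups. In particular, we compute all these groups for $\Mb_2$.
\end{abstract}
\maketitle

\section*{Introduction}
Keel proved in \cite{Kee} that the integral Chow ring of $\Mb_{0,n}$ is generated by boundary divisors and maps isomorphically to cohomology. In positive genus, automorphisms produce torsion in arbitrarily high degree, and much less is known (see \cite{BD} for genus one with few markings). In genus two the basic result is the following. It is due to Larson \cite{Lar}, and was reproved by Di Lorenzo and Vistoli \cite{DV} by means of polarized twisted conics.

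\begin{thmnn}[Larson]
Let $\lambda_1,\lambda_2$ be the Chern classes of the Hodge bundle, and $\delta_1$ the class of the locus of curves with a separating node. Then $\CH^*(\Mb_2)$ is
\[
\ZZ[\lambda_1,\lambda_2,\delta_1]/(2\delta_1^2+2\lambda_1\delta_1,\ \delta_1^3+\delta_1^2\lambda_1,\ 24\lambda_1^2-48\lambda_2,\ 20\lambda_1\lambda_2-4\delta_1\lambda_2).
\]
\end{thmnn}

Di Lorenzo, Pernice and Vistoli \cite{DPV} then computed $\CH^*(\Mb_{2,1})$. To our knowledge, for $n\ge2$ there are integral results only for open substacks of $\Mb_{2,n}$, as in \cite{Lan}. With rational coefficients, Canning and Larson \cite{CL} showed that for $n\le9$ the Chow ring is tautological and isomorphic to cohomology.

Here we treat all $n\le9$ with integral coefficients. Put $R=\ZZ[\lambda_1,\lambda_2]$. For each stable graph $\Gamma$ there is a finite representable gluing morphism
$\xi_\Gamma\colon[\Mb_\Gamma/\Aut\Gamma]\to\Mb_{2,n}$.
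By a \emph{decorated stratum} we mean the pushforward along some $\xi_\Gamma$ of a monomial in the following classes: the $\psi_h$, where $h$ is a leg or half-edge fixed by $\Aut\Gamma$, and the first Chern classes of the characters $\Aut\Gamma\to\{\pm1\}$.

\begin{mainthm}
Let $0\le n\le 9$, and let the base field have characteristic $0$ or $>5$.
\begin{enumerate}
\item The ring $\CH^*(\Mb_{2,n})$ does not depend on the base field. As an $R$-module it is generated by the decorated strata of degree at most $n+6$.
\item Over $\CC$, the cycle map $\CH^*(\Mb_{2,n})\to H^{2*}(\Mb_{2,n},\ZZ)$ is an isomorphism.
\item A class vanishes if and only if it is numerically trivial and its cohomology class restricts to zero on the locus of curves with a nontrivial automorphism. There is no $p$-torsion for $p>5$.
\item For all $i\in\ZZ$, the group $H^{2n+11+2i}(\Mb_{2,n},\ZZ)$ is isomorphic to the group of $R$-linear maps $\CH^*(\Mb_{2,n})\to R\otimes\QQ/\ZZ$ of degree $i$. For $n=0$ this gives
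\[
H^{\rm odd}(\Mb_2,\ZZ)\simeq (R/2)\,x_7\oplus(R/4)\,x_9\oplus(R/24)\,x_{11},\qquad x_j\in H^j.
\]
\item Over an algebraically closed field $k$ of characteristic $0$, the higher Chow groups of $\Mb_{2,n}$ are obtained from those of $k$, and from the groups in \textup{(2)} and \textup{(4)}, by the universal coefficient formula of Theorem \ref{thm:higher}.
\end{enumerate}
For every $n\ge10$, the Chow ring over $\CC$ is uncountable, so \textup{(1)} and \textup{(2)} fail.
\end{mainthm}

The statements on cohomology and higher Chow groups strengthen Larson's theorem already for $n=0$. After inverting $6$, part (3) becomes a combinatorial presentation of the ring (Corollary \ref{cor:pres}). At the primes $2$ and $3$ our description of the relations remains topological: for $2\le n\le 9$ we do not obtain a list of polynomials like Larson's.

\subsection*{Motivation for the use of weights}
Suppose that a smooth projective variety is stratified by open subsets of affine spaces. Then its diagonal decomposes, and so its cycle map is an isomorphism (see \cite{Tot}). Rationally this applies to stacks too, and it is the method of \cite{CL}. Integrally it fails: the cycle map of $\cB\mu_2^3$ does not surject onto $H^4$.

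What saves us in genus two is that automorphism groups act faithfully on a bundle of rank two, namely the Hodge bundle. We show that this forces the weight complex of Gillet and Soul\'e \cite{GS} to have only three terms. If these are of Tate type, the leftmost homology group is free. It vanishes rationally, hence it vanishes, and this gives (2). The same mechanism lets us prove that the terms are of Tate type.

Besides \cite{GS} and Bondarko's weight structures \cite{Bon}, we use the parametrizations of pointed curves of genus one and two found in \cite{Bel,Cas,CL}. Part (4) rests on a duality spectral sequence of the kind studied in \cite{BC,AFP}.

\subsection*{Outline of the paper}
In Section \ref{sec:weights} we bound the weights of a proper stack with a faithful vector bundle, and give a criterion for its motive to be Tate.

In Section \ref{sec:strata} we apply this criterion to the strata of $\Mb_{2,n}$, and we find the generators.

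In Section \ref{sec:chow} we compare the Chow ring with cohomology and higher Chow groups.

In Section \ref{sec:rel} we characterize the relations.

In Section \ref{sec:final} we work out the case $n=0$, show that the range is optimal, and pass to positive characteristic.

\subsection*{Notation and assumptions}
The base field $k$ has characteristic $0$ unless we say otherwise. Our stacks are quotients of quasi-projective schemes by linearized actions of affine groups, and their Chow groups and higher Chow groups are those of \cite{EG}. Cohomology means singular cohomology of the complex stack, not of its coarse space. We write $C_2$ for the group of order two.

\section{Weights of stacks with a faithful vector bundle}\label{sec:weights}
The two results of this Section are a bound on weights (Proposition \ref{prop:dual}) and a criterion for a stack to be Tate (Theorem \ref{thm:crit}).

\subsection{Motives and weights}\label{ss:motives}
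Let $\DM$ be the category of geometric motives over $k$ with integral coefficients, and write $M\{i\}=M(i)[2i]$. We use the following facts from \cite[\S4]{Voe}. The motive $M(Y)$ of a possibly singular variety satisfies Mayer--Vietoris and homotopy invariance. The motive with compact support $M^c(Y)$ has localization triangles, satisfies the usual formulas for affine and projective bundles, and equals $M(Y)$ when $Y$ is proper. For $S$ smooth of dimension $s$ we have $M^c(S)=M(S)^\vee\{s\}$ and
\begin{equation}\label{eq:hom}
\Hom(M(S)\{i\}[j],M^c(Y))=\CH_{s+i}(S\times Y,j).
\end{equation}

By \cite[\S6]{Bon}, $\DM$ has a weight structure whose heart consists of Chow motives. Our convention is that $P[j]$ has weight $j$ if $P$ is a Chow motive. The objects with weights in a given interval are closed under twists $\{i\}$, extensions and direct summands. They are zero if the interval is empty, and duality changes the sign of weights. For $Y$ smooth, $M^c(Y)$ has weights $\ge0$ and $M(Y)$ has weights $\le0$.

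Let $\DT\subset\DM$ be the thick subcategory generated by the $\ZZ(i)$; its objects are called \emph{Tate}. The weight structure restricts to $\DT$, and it descends to the quotient $\DM/\DT$ \cite[Theorem 4.3.2, Proposition 8.1.1]{Bon}. A Tate motive with weights in $[a,b]$ is an iterated extension of objects $K_j[j]$, $a\le j\le b$, where $K_j$ is a finite sum of motives $\ZZ\{i\}$. We regard $K_j$ as a graded free abelian group. The connecting maps give the \emph{weight complex} $K_b\to\dots\to K_a$, whose homology $W_j$ is a homological functor on $\DT$.

If $Y$ is smooth of dimension $d$ and $M^c(Y)$ is Tate, let $W^a_j(Y)$ be the part of $W_j(M^c(Y))$ corresponding to $\ZZ\{d-a\}$. By \eqref{eq:hom},
\[
W^a_0(Y)=\CH^a(Y).
\]
The groups $W_j^a$ are unchanged by extending $k$, by passing to a vector bundle, and by removing a closed subset of codimension $>a$. Over $\CC$, Betti realization \cite{Lec} gives a spectral sequence
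\begin{equation}\label{eq:ss}
W^a_j(Y)\ \Longrightarrow\ H^{2a-j}(Y,\ZZ),
\end{equation}
whose edge map is the cycle map and whose differentials $d_r$, $r\ge2$, lower $j$ by $r$. Rationally it degenerates, and it identifies $W^a_j(Y)\otimes\QQ$ with Deligne's $\mathrm{gr}^W_{2a}H^{2a-j}(Y,\QQ)$ (see \cite{GS,Bon}).

\begin{lm}\label{lm:torsor}
Let $Y'\to Y$ be a $\Gm$-torsor of smooth varieties. In $\DM/\DT$, the object $M^c(Y)$ has weights in $[a,b]$ if and only if $M^c(Y')$ has weights in $[a,b+1]$. In particular, one of the two motives is Tate if and only if the other is.
\end{lm}
\begin{proof}
Put $M=M^c(Y)$. Then $M^c(Y')$ is the cone of the first Chern class $c\colon M\to M\{1\}$, which gives one implication. For $N>\dim Y$ we have $c^N=0$, so the cone of $c^N$ is $M\{N\}\oplus M[1]$. By the octahedral axiom this cone is an iterated extension of twists of $M^c(Y')$, which gives the other.
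\end{proof}

\begin{df}
A smooth stack $[Y/\GL_N]$ is \emph{Tate} if $M^c(Y)$ is Tate.
\end{df}

This notion is studied in \cite[\S8]{Tot}. It does not depend on the presentation, because a $\GL_N$-torsor is a composite of projective bundles, $\Gm$-torsors and affine bundles. For each of these three kinds of morphisms, the source is Tate if and only if the target is. Products of Tate stacks are Tate. Finally, given a stratification of a smooth stack by smooth substacks, if all but one among the stack and its strata are Tate, then so is the remaining one.

\subsection{The torus bundle of a faithful vector bundle}
A vector bundle on a stack is \emph{faithful} if all stabilizers act faithfully on its fibers. Let $\cX$ be a smooth proper Deligne--Mumford stack with projective coarse space, with a faithful vector bundle $E$ of rank $r\in\{1,2\}$.

For $r=1$, let $F$ be the complement of the zero section of $E$. For $r=2$, let $F$ parametrize pairs consisting of a nonzero vector of $E$ and a nonzero vector of $\det E$. In both cases $F$ is a $\Gm^r$-torsor over the proper stack $\PP(E)$. It has trivial stabilizers and is affine over the coarse space of $\PP(E)$, so it is a smooth quasi-projective variety.

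\begin{prop}\label{prop:dual}
We have $M^c(F)\simeq M(F)[r]$. In particular, $M^c(F)$ has weights in $[0,r]$.
\end{prop}
\begin{proof}
For $\Gm$-stable subschemes $A_1,\dots,A_r\subset\PP^1$, let $F(A_1,\dots,A_r)$ be the coarse space of $[(F\times\prod A_i)/\Gm^r]$. Thus $F(\Gm,\dots,\Gm)=F$. Form two $r$-dimensional cubes of schemes, by inserting in every variable the first, respectively the second, of the maps
\[
\{0\}\sqcup\{\infty\}\to\PP^1,\qquad (\PP^1\smallsetminus\infty)\sqcup(\PP^1\smallsetminus0)\to\PP^1 .
\]
The schemes in the first cube are projective, so by localization its total motive is $M^c(F)$. By Mayer--Vietoris, the total motive of the second is $M(F)[r]$. The first cube maps to the second. This map is termwise an $\bA^1$-homotopy equivalence, because scalar multiplication on line bundles descends to coarse spaces.
\end{proof}

\subsection{A criterion}
Following \cite{CL}, but with integral coefficients, we say that a stack $\cU$ has \emph{property} (K) if $\CH_*(\cU)\otimes\CH_*(S)\to\CH_*(\cU\times S)$ is surjective for every variety $S$. This holds for $\cB G$ when $G$ is an extension of $\GL_N$ by a vector group. It is inherited by open substacks, affine bundles, projective bundles and $\Gm$-torsors. It holds for a stratified stack if it holds for the strata.

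\begin{thm}\label{thm:crit}
Let $\cX$ be as above, and let $\cU\subset\cX$ be an open substack whose complement is stratified by smooth Tate stacks. If $\cU$ has property \textup{(K)} and carries a faithful line bundle, then $\cU$ is Tate.
\end{thm}
\begin{proof}
Put $M=M^c(F|_\cU)$, and choose a triangle $P\to M\to M'$ with $P$ a Chow motive and $M'$ of weights $\ge1$. Since $F|_\cU$ has property (K), formula \eqref{eq:hom} shows that $P\to M$ factors through a sum of motives $\ZZ\{i\}$.

From now on we work in $\DM/\DT$. There $M$ is a summand of $M'$, so it has weights $\ge1$. By the assumption on the complement, $M\simeq M^c(F)$. By Proposition \ref{prop:dual}, $M$ is then a twist of $M^\vee[r]$, so it has weights in $[1,r-1]$. For $r=1$ we are done.

For $r=2$, let $Y\to\cU$ be the $\Gm$-torsor of the faithful line bundle; this is a variety. By Lemma \ref{lm:torsor}, $M^c(F\times_\cX Y)$ has weights in $[1,2]$. But $F\times_\cX Y$ is a $\Gm^2$-torsor over the variety $\PP(E|_Y)$. Applying the Lemma twice more, we see that $M^c(\PP(E|_Y))$ has weights in the empty interval $[1,0]$. Hence $Y$ is Tate, and so is $\cU$.
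\end{proof}

\section{The strata of $\Mb_{2,n}$}\label{sec:strata}
In this Section we prove that for $n\le9$ the stack $\Mb_{2,n}$ is Tate, and that its Chow ring is generated by decorated strata (Theorem \ref{thm:tate}). The assertions about generators and about property (K) hold, with the same proofs, in any characteristic $\ne2,3$.

\subsection{Smooth pointed curves}
\begin{lm}\label{lm:smooth}
The stacks $\cM_{2,j}$ for $j\le9$ and $\cM_{1,m}$ for $1\le m\le10$ have property \textup{(K)}. The Chow ring of $\cM_{2,j}$ is generated by $\lambda_1,\lambda_2,\psi_1,\dots,\psi_j$, and that of $\cM_{1,m}$ by $\lambda_1=\psi_1=\dots=\psi_m$.
\end{lm}
\begin{proof}
Let $S$ be the total space of the $\GL_2$-equivariant line bundle $L=\cO(3)\otimes\det^{-1}$ on $\PP^1$, and let $G=\GL_2\ltimes H^0(L)$. Completing the square, the presentation of \cite{Vis} identifies $\cM_2$ with the quotient by $G$ of the space of smooth curves
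\[
y^2+hy=f,\qquad (h,f)\in H^0(L)\oplus H^0(L^2),
\]
in $S$. The Hodge bundle is $H^0(\cO(1))$, and $\cO(1)$ restricts to the canonical bundle.

On such a curve $C$, the map $(h',f')\mapsto h'y-f'$ is an isomorphism onto the $11$-dimensional space $H^0(\omega_C^6)$. For $j\le9$ the line bundle $\omega_C^6(-p_1-\dots-p_j)$ has degree $\ge3$, so it has no $H^1$. Hence $j$ distinct points of $C$ impose independent affine-linear conditions on $(h,f)$. Thus $\cM_{2,j}$ is open in an affine bundle over an open substack of $[S^j/G]$, which proves both claims in genus two.

For $\cM_{1,1}$ we use Weierstrass equations. For $m=j+1\ge2$, consider the stack of curves of genus one with a line bundle $H$ of degree $3$ and distinct points $p_1,\dots,p_j$, such that $N=H^3(-\sum p_i)$ has no $H^1$. The points impose independent conditions on plane cubics. So this stack is open in a projective bundle over an open substack of $[(\PP^2)^j/\GL_3]$. Its Chow ring is generated by the Chern classes of $H^0(H)$, of the $H|_{p_i}$, and of the line spanned by the cubic equation. By adjunction, the last class can be replaced by $\lambda_1$.

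Pass to the $\Gm$-torsor trivializing $H|_{p_1}$. There, giving $H$ is the same as giving the point $p_0$ with $H\sim p_0+2p_1$. Where $p_0$ differs from the other points, all the bundles above have classes in $K$-theory that are combinations of powers of the Hodge line bundle. For $j\le8$ the condition on $N$ is automatic, and we are done.

For $j=9$ we have omitted the divisor of $\cM_{1,10}$ where $N$ is trivial. On it $p_9$ is determined by the other points, so it is isomorphic to an open substack of $\cM_{1,9}$. Its class is $-c_1(R\pi_*N)$, where $\pi$ is the universal curve, and this is again a multiple of $\lambda_1$. We conclude by localization.
\end{proof}

\subsection{Some quotients by finite groups}
Denote by $\epsilon$ the first Chern class of the sign character of $C_2$. In (c) and (d) below, $C_2$ exchanges the last two markings.

\begin{lm}\label{lm:blocks}\hfil
\begin{enumerate}
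\item[(a)] Let $K$ be a power of $C_2$, or dihedral of order $6$, $8$ or $12$. Then $\cB K$ is Tate. Its Chow ring is generated by the first Chern classes of characters and, in the dihedral case, by $c_2$ of the reflection representation.
\item[(b)] The stack $[\cM_{1,1}^2/C_2]$ is Tate, with Chow ring generated by $\lambda_1,\lambda_2,\epsilon$.
\item[(c)] The stacks $\cM_2$ and $[\cM_{1,2}/C_2]$ are Tate.
\item[(d)] For $0\le j\le9$ the Chow ring of $[\cM_{1,j+2}/C_2]$ is generated by $\lambda_1$ and $\epsilon$. For $j\ge1$ this stack is Tate if $\cM_{1,j}$ and $\cM_{1,j+1}$ are.
\end{enumerate}
\end{lm}
\begin{proof}
(a) The stack $\cB C_2^a$ is a $\Gm^a$-torsor over $\cB\Gm^a$. In the dihedral case, the reflection representation $V$ is defined over the prime field. The stack $[(V\smallsetminus0)/K]$ has one stratum $\Gm\times\cB C_2$ for each orbit of mirrors. The remaining stratum is the complement in $V/K=\bA^2$ of the origin and of one or two copies of $\Gm$. So this stack is Tate, and its Chow ring $\CH^*(\cB K)/(c_2(V))$ is generated by $c_1(V)$ and the divisors of mirrors. It is a $\Gm$-torsor over a projective bundle over $\cB K$, so $\cB K$ is Tate as well.

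(b) The stack of Weierstrass cubics is $[\bA^2/\Gm]=\cM_{1,1}\sqcup\cB C_2\sqcup\cB\Gm$. The quotient of its square by $C_2$ is a vector bundle over
\[
\cB(\Gm^2\rtimes C_2)=[(\PP^2\smallsetminus\text{conic})/\GL_2].
\]
This base is Tate, and its Chow ring has the stated generators \cite[\S3.1]{DV}. The strata other than $[\cM_{1,1}^2/C_2]$ are products of Tate stacks, $\cB(C_2^2\rtimes C_2)$ and $\cB(\Gm^2\rtimes C_2)$.

(c) Let $Q_d\subset\PP^d$ be the space of squarefree binary forms of degree $d$. Writing a form as $g^2h$ with $h$ squarefree stratifies $\PP^d$ by the varieties $\PP^e\times Q_{d-2e}$. By induction $Q_d$ is Tate, and hence so is $\cM_2$. The same argument applies to monic polynomials.

Now $[\cM_{1,2}/C_2]$ parametrizes curves $y^2=f(x)$, with $f$ squarefree of degree exactly $4$, up to affine changes of $x$ and scalings of $y$. So it is Tate. Moreover its Chow ring is generated by characters of this solvable group. The characters of $dx/y$ and $y/x^2$ form a basis, and they give $\lambda_1$ and $\epsilon$. This also proves (d) for $j=0$.

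(d) Let $j\ge1$, and let $\cE\to\cM_{1,j}$ be the universal curve. It is the union of $\cM_{1,j+1}$ and $j$ copies of $\cM_{1,j}$. The stack $\Sym^2\cE$ of effective divisors $D$ of degree $2$ is a projective bundle over $\cE$, by sending $D$ to the point $q$ with $D\sim p_1+q$. Our stack is open in $\Sym^2\cE$, and its complement is stratified by copies of $\cM_{1,j}$ and $\cM_{1,j+1}$. This proves the second claim.

Our stack also misses the section $D=p_1+q$. By Lemma \ref{lm:smooth}, its Chow ring is therefore generated by $\lambda_1$ and the divisors $\{D\sim p_1+p_i\}$. The class of such a divisor is $-c_1(R\pi_*\cO(p_1+p_i-D))$, which is a combination of $\lambda_1$ and $c_1(\pi_*\cO_D)=\epsilon$.
\end{proof}

\subsection{Generators and the Tate property}
The Hodge bundle is faithful on $\Mb_{1,1}$. It is faithful on $\Mb_2$ because automorphisms of a stable curve act faithfully on its generalized Jacobian \cite[Theorem 1.13]{DM}, hence, in characteristic $0$, on its Lie algebra. Forgetful morphisms are representable, so the Hodge bundle is faithful on all $\Mb_{1,m}$ and $\Mb_{2,n}$.

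\begin{thm}\label{thm:tate}
For $n\le9$ the stack $\Mb_{2,n}$ is Tate, and its Chow ring is generated as an $R$-module by decorated strata.
\end{thm}
\begin{proof}
Let $\Gamma$ be a stable graph, of genus two with at most $9$ legs or of genus one with at most $10$ legs. Put $K=\Aut\Gamma$. Then $\xi_\Gamma$ identifies the corresponding stratum with $[\prod_v\cM_v/K]$. Let $\cN$ be the product of the $\cM_v$ over the vertices of positive genus.

In genus one, $|K|\le2$. In genus two, forgetting the legs gives one of seven stable graphs, and $K$ is the stabilizer of some of its vertices, edges and half-edges. By inspection we find the following.
\begin{enumerate}
\item[(i)] Either $K$ is a subgroup of $C_2^2$, or all vertices are rational and $K$ is dihedral of order $6$, $8$ or $12$. In the dihedral case the Hodge bundle is given by the reflection representation $H_1(\Gamma)$. Order $12$ occurs only for the theta graph without legs.
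\item[(ii)] A rational vertex of valence $\ge4$ either has a half-edge fixed by $K$ (one leading to a leg), or is the four-valent center of a figure eight.
\item[(iii)] The stack $[\cN/K]$ is one of
\[
\cB K,\quad \cM_{2,j},\quad \cM_{1,a}\times\cM_{1,b},\quad [\cM_{1,1}^2/C_2],\quad \cM_{1,a}\times\cB K,\quad [\cM_{1,j+2}/C_2],
\]
with $j\le9$ and $a,b\le10$. In the last case, $j\le8$ if $\Gamma$ has a rational vertex.
\end{enumerate}

Suppose that a rational vertex $v$ has a fixed half-edge $h$. Placing that point at infinity identifies $\cM_v$, equivariantly, with the complement of the braid arrangement in $\PP(V_v)$. Here $V_v$ is a representation of $K$, and the hyperplane class is $\psi_h$. At the exceptional vertex of (ii), $\cM_v$ is the complement of three points in $\PP(V_v)$, where $V_v$ is the two-dimensional representation of $S_4$. One of these points is fixed by $K$, so $\cM_v$ lies in an invariant affine line.

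Thus the Chow ring of the stratum is generated by that of $[\cN/K]$ and by the $\psi_h$ with $h$ fixed. By Lemmas \ref{lm:smooth} and \ref{lm:blocks}, in genus two it is generated by $\lambda_1$, $\lambda_2$, these $\psi_h$, and the characters of $K$. All these classes extend to $[\Mb_\Gamma/K]$, so localization gives the statement on generators.

Next we show that the stratum is Tate if the stacks in (iii) that arise from $\cN$ are. Stratify $\prod_v\PP(V_v)$ by the flats of the product arrangement. If $K'\subset K$ preserves a flat $Q$, then $[(\cN\times Q)/K']$ is an iterated projective bundle over $[\cN/K']$. By induction on the dimension of flats, it is enough that $[\cN/K']$ be Tate whenever $K'$ is an intersection of stabilizers of flats.

If $K$ is dihedral of order $6$ or $8$, a partition of the half-edges at a vertex that is invariant under rotations is invariant under $K$. Hence $K'$ is never cyclic of order $3$ or $4$, and Lemma \ref{lm:blocks}(a) applies to it. In the other cases, $[\cN/K']$ is again in the list (iii).

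We now apply Theorem \ref{thm:crit} to $\cM_{1,m}\subset\Mb_{1,m}$, for $m=1,\dots,10$ in turn. The boundary strata are Tate by induction, and property (K) is Lemma \ref{lm:smooth}. So these $\cM_{1,m}$ are Tate. By Lemma \ref{lm:blocks}, every stack in (iii) is then Tate, except possibly $\cM_{2,j}$ with $j\ge1$.

Finally we apply Theorem \ref{thm:crit} to $\cM_{2,j}\subset\Mb_{2,j}$, for $j=1,\dots,9$ in turn. This is allowed because the cotangent line at the first marking is faithful on $\cM_{2,j}$.
\end{proof}

\section{The integral Chow ring of $\Mb_{2,n}$}\label{sec:chow}
In this Section we prove parts (1), (2), (4) and (5) of the Main Theorem in characteristic $0$. Fix $n\le9$, put $\cX=\Mb_{2,n}$, and let $F$ be the variety associated with the Hodge bundle $E$.

We have $\CH^*(F)=\CH^*(\cX)/(\lambda_1,\lambda_2)$ and $\dim F=n+6$. Hence in Theorem \ref{thm:tate} the decorated strata of degree at most $n+6$ suffice.

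\subsection{The cycle map}
Let $X_N\subset E^{\oplus N}$ be the variety of $N$-tuples that span $E$. In any fixed degree, it has the same Chow groups, higher Chow groups and cohomology as $\cX$ for $N\gg0$.

The variety $X_N$ is a bundle over the Grassmannian $\mathrm{Gr}(2,N)$, trivial over each Schubert cell. Its fiber is the frame bundle of $E$, which is an $\bA^1$-bundle over $F$. By Proposition \ref{prop:dual} and Theorem \ref{thm:tate}, $M^c(X_N)$ is therefore Tate with weights in $[0,2]$. Write its weight complex as
\[
K_2\longrightarrow K_1\longrightarrow K_0,
\]
and set $W_j^a(\cX)=W_j^a(X_N)$ for $N\gg a$.

\begin{thm}\label{thm:cycle}
The ring $\CH^*(\cX)$ is the same over all fields of characteristic $0$. Over $\CC$ the cycle map $\CH^a(\cX)\to H^{2a}(\cX,\ZZ)$ is an isomorphism. Moreover $W_2^a(\cX)=0$, and $W_1^a(\cX)=H^{2a-1}(\cX,\ZZ)$ is finite.
\end{thm}
\begin{proof}
Theorem \ref{thm:tate} holds over $\QQ$, and $W_0$ is unchanged by field extensions. This gives the first claim.

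The rational cohomology of $\cX$ is pure, so $W^a_j(\cX)$ is finite for $j>0$. But $W_2^a(\cX)$ is a subgroup of the free group $K_2$, so it is zero. Thus, in the relevant degrees, only the columns $j=0,1$ of \eqref{eq:ss} are nonzero. There are no differentials, and the two columns contribute to cohomology of different parities.
\end{proof}

\subsection{Odd cohomology}
Write $H=H^*(\cX,\ZZ)=H^{\rm ev}\oplus H^{\rm odd}$.

\begin{lm}\label{lm:regular}
The sequence $\lambda_2,\lambda_1$ is regular on $H^{\rm odd}$.
\end{lm}
\begin{proof}
Let $\cX'$ be the complement of the zero section of $E$, so that $F\to\cX'$ is a $\Gm$-torsor with Chern class $\lambda_1$. Define $W_j(\cX')$ by pulling back to $X_N$. The two localization triangles give exact sequences
\begin{gather*}
0\to W_2(\cX')\to H^{\rm odd}\xrightarrow{\lambda_2}H^{\rm odd}\to W_1(\cX'),\\
W_2(\cX')\xrightarrow{\lambda_1}W_2(\cX')\to W_2(F)\to W_1(\cX')\xrightarrow{\lambda_1}W_1(\cX').
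\end{gather*}
By the first one, $W_2(\cX')$ is torsion. By Proposition \ref{prop:dual}, $W_2(F)$ is free. Hence $\lambda_1$ is surjective on the graded group $W_2(\cX')$, which must then vanish. So $\lambda_2$ is injective on $H^{\rm odd}$.

It also follows that the kernel of $\lambda_1$ on $W_1(\cX')$ is the free group $W_2(F)$. This meets the torsion subgroup $H^{\rm odd}/\lambda_2H^{\rm odd}$ trivially.
\end{proof}

\begin{thm}\label{thm:odd}
There is an isomorphism of $R$-modules
\[
H^{\rm odd}\simeq\Hom_R(\CH^*(\cX),R\otimes\QQ/\ZZ),
\]
under which $H^{2n+11+2i}$ corresponds to the maps of degree $i$.
\end{thm}
\begin{proof}
Choose a hermitian metric on $E$. The bundle $P$ of unitary frames is a closed oriented manifold of dimension $m=2n+10$, and $H=H^*_{U(2)}(P,\ZZ)$. In particular, $H$ is a finitely generated module over the regular ring $R=H^*(BU(2),\ZZ)$.

Let $A$ and $B$ be the cochain algebras of $BU(2)$ and of the Borel construction of $P$. Then $B$ is a perfect $A$-module. Cup product and integration along $P$ give a map $B\to R\Hom_A(B,A)[-m]$. By the Eilenberg--Moore theorem, tensoring it over $A$ with $\ZZ$ gives Poincar\'e duality for $P$. So it is a quasi-isomorphism. The universal coefficient spectral sequence \cite[IV.4.1]{EKMM} now reads
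\[
\Ext^s_R(H,R)^t\ \Longrightarrow\ H^{s+t+m},
\]
where $t$ is the cohomological degree. Only $s=1,2,3$ occur, because $H$ is a torsion $R$-module and $R$ has global dimension $3$.

By Lemma \ref{lm:regular} and the Auslander--Buchsbaum formula, $\Ext^s_R(H^{\rm odd},R)=0$ for $s\ge2$. The terms of odd total degree therefore give an exact sequence
\[
\Ext^3_R(H^{\rm ev},R)\to H^{\rm odd}\to\Ext^1_R(H^{\rm ev},R)\to0 .
\]
The first module has finite length, so its image is zero by Lemma \ref{lm:regular}.

Finally, $H^{\rm ev}\otimes\QQ$ is finite-dimensional, so $\Ext_R^s(H^{\rm ev},R\otimes\QQ)=0$ for $s\le1$. Hence $\Ext^1_R(H^{\rm ev},R)=\Hom_R(H^{\rm ev},R\otimes\QQ/\ZZ)$, and we conclude by Theorem \ref{thm:cycle}.
\end{proof}

\subsection{Higher Chow groups}
Let $z^i(k,*)$ be Bloch's cycle complex of $\operatorname{Spec}k$.

\begin{thm}\label{thm:higher}
If $k$ is algebraically closed, then $\CH^i(\cX,j)$ is isomorphic to
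\[
\bigoplus_{a\le i}\Bigl(H_j\bigl(\CH^a(\cX)\otimes^{L}z^{i-a}(k,*)\bigr)\oplus H_{j-1}\bigl(H^{2a-1}\otimes^{L}z^{i-a}(k,*)\bigr)\Bigr).
\]
\end{thm}
\begin{proof}
Take $N\gg i$, and form the triangle $K_1\to K_0\xrightarrow{u}C\xrightarrow{v}K_1[1]$. Then $M^c(X_N)$ is the cone of a map $\phi\colon K_2[1]\to C$ lifting the differential $d\colon K_2\to K_1$. The motive obtained by tensoring the complexes of abelian groups $K^a_\bullet$ with the corresponding Tate twists is the cone of another lift $\phi_0$. Thus $\phi-\phi_0=uh$, with
\[
h\in\Hom(K_2[1],K_0)=\bigoplus_a\Hom(K_2^a,K_0^{a-1}\otimes k^*).
\]
For any $h'\colon K_1[1]\to K_0$, composing $\phi$ with the automorphism $1-uh'v$ of $C$ replaces $h$ by $h-h'd$. For $a\le i+1$ the map $d$ is injective on $K_2^a$, by Theorem \ref{thm:cycle}. Since $k^*$ is divisible, we can arrange that $h$ vanishes on these summands.

Then $M^c(X_N)$ is the direct sum of the motives given by the $K_\bullet^a$ with $a\le i$, and of a motive that only involves codimensions $a>i$. The latter does not contribute to $\CH^i(X_N,j)$. Each $K^a_\bullet$ is quasi-isomorphic to its homology, so the formula follows from \eqref{eq:hom} and Theorem \ref{thm:cycle}.
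\end{proof}

\section{Relations in the Chow ring of $\Mb_{2,n}$}\label{sec:rel}
In this Section we prove part (3) of the Main Theorem, and make it explicit away from $2$ and $3$. We keep $\cX=\Mb_{2,n}$ with $n\le9$. By Theorem \ref{thm:cycle} we may assume $k=\CC$.

\subsection{Abstract characterization}
For a subring $A\subset\QQ$, let $\cZ_A\subset\cX$ be the closed locus of pointed curves whose automorphism group has order not invertible in $A$.

\begin{prop}\label{prop:rel}
A class $\alpha\in\CH^*(\cX)\otimes A$ is zero if and only if it is numerically trivial and maps to zero in $H^*(\cZ_A,A)$.
\end{prop}
\begin{proof}
Every map from a Chow motive to $M^c(X_N)$ factors through $K_0$. By \eqref{eq:hom}, $\cX$ has property (K). The diagonal $\Delta$ of $\cX$ is finite and representable, so we can write $\Delta_*1=\sum a_i\times b_i$ with $a_i,b_i\in\CH^*(\cX)$.

Suppose that $\alpha$ satisfies the two conditions, and put $\cU=\cX\smallsetminus\cZ_A$. The cohomology class of $\alpha$ is the extension by zero of some $\beta\in H^*_c(\cU,A)$. The stabilizers of $\cU$ have invertible order, so integration over $\cU$ is defined with coefficients in $A$. The restriction of $\Delta_*1$ to $\cU\times\cX$ is the class of the graph of the inclusion. Therefore, in $H^*(\cX,A)$,
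\[
\alpha=\pr_{2*}(\pr_1^*\beta\cdot\Delta_*1)=\sum_i\Bigl(\int_\cU\beta a_i\Bigr)b_i=\sum_i\Bigl(\int_\cX\alpha a_i\Bigr)b_i=0 .
\]
We conclude by Theorem \ref{thm:cycle}.
\end{proof}

The only primes that divide the order of the automorphism group of a stable curve of genus two are $2$, $3$ and $5$. Thus $\cZ_{\ZZ[1/30]}$ is empty, and there is no $p$-torsion for $p>5$.

\subsection{A presentation away from $2$ and $3$}
The only stable curve of genus two with an automorphism of order $5$ is $y^2=x^5+1$. Its automorphism group is $\mu_{10}$, and $\mu_5$ fixes the three points $(0,1)$, $(0,-1)$ and $\infty$.

Let $I=(I_+,I_-,I_\infty)$ be an ordered partition of the markings, with possibly empty parts. Attaching rational tails at the three fixed points gives a morphism
\[
\rho_I\colon \cB\mu_5\times T_I\longrightarrow\cX,\qquad T_I=\prod_{|I_s|\ge2}\Mb_{0,|I_s|+1}.
\]
The Chow ring of the source is $\CH^*(T_I)[u]/(5u)$. It is known by \cite{Kee}, and it equals the cohomology ring.

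Let $\mathsf S_n$ be the strata algebra. This is the free $R[1/6]$-module on stable graphs decorated by monomials in the $\psi_h$, with the product given by the excess intersection formula of \cite[Appendix A]{GP}. The same formula computes $\rho_I^*$ on $\mathsf S_n$, once the classes on the genus two vertex are evaluated. There all boundary classes vanish. The forms $dx/y$ and $x\,dx/y$ have weights $u$ and $2u$, so
\[
\lambda_1\mapsto3u,\qquad\lambda_2\mapsto2u^2,\qquad\psi_\pm\mapsto u,\qquad\psi_\infty\mapsto2u .
\]
Let $\mathsf J\subset\mathsf S_n$ be the kernel of the intersection pairing, which is computed by the algorithm of \cite{Fab}.

\begin{cor}\label{cor:pres}
For $n\le9$ we have
$\CH^*(\Mb_{2,n})[1/6]\simeq\mathsf S_n\big/\bigl(\mathsf J\cap\bigcap_I\ker\rho_I^*\bigr)$.
\end{cor}
\begin{proof}
After inverting $6$, the sign characters have trivial Chern class and each $|\Aut\Gamma|$ is a unit. So $\mathsf S_n$ surjects onto the Chow ring, by Theorem \ref{thm:tate}. Together, the $\rho_I$ form an \'etale double cover of $\cZ_{\ZZ[1/6]}$, so they detect its cohomology with coefficients in $\ZZ[1/6]$. Now apply Proposition \ref{prop:rel}.
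\end{proof}

\section{Final computations}\label{sec:final}
In this Section we complete the proof of the Main Theorem.

\subsection{The cohomology of $\Mb_2$}
\begin{thm}\label{thm:M2}
Put $\theta=\delta_1-5\lambda_1$ and $\eta=\delta_1(\delta_1+\lambda_1)$. The ring $H^{\rm ev}(\Mb_2,\ZZ)$ is Larson's ring, and as $R$-modules
\begin{align*}
H^{\rm ev}(\Mb_2,\ZZ)&\simeq \frac{R}{(24\lambda_1^2-48\lambda_2,\,120\lambda_1^2\lambda_2)}\ \oplus\ \frac{R}{(4\lambda_2,\,24\lambda_1^2)}\,\theta\ \oplus\ \frac{R}{(2)}\,\eta,\\
H^{\rm odd}(\Mb_2,\ZZ)&\simeq (R/24)\,x_{11}\oplus(R/4)\,x_9\oplus(R/2)\,x_7 .
\end{align*}
\end{thm}
\begin{proof}
The first claim is Theorem \ref{thm:cycle}. The ring $R[\delta_1]/(\delta_1\eta)$ is free over $R$, with basis $1,\theta,\eta$. The remaining relations of Larson are $2\eta$, $r=24\lambda_1^2-48\lambda_2$ and $4\lambda_2\theta$. Their products with $\eta$ lie in $2R\eta$. Modulo the $R$-span of the three relations, their products with $\delta_1$ are
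\[
0,\qquad r\delta_1\equiv24\lambda_1^2\theta,\qquad 4\lambda_2\theta\delta_1=4\lambda_2(\eta-6\lambda_1\delta_1)\equiv-120\lambda_1^2\lambda_2 .
\]
This gives the first decomposition.

Primitive polynomials act injectively on $R\otimes\QQ/\ZZ$. Hence an $R$-linear map from $H^{\rm ev}$ to $R\otimes\QQ/\ZZ$ sends $1$, $\theta$, $\eta$ to arbitrary elements killed by $24$, $4$, $2$ respectively. The three generating maps have degrees $0$, $-1$, $-2$, and Theorem \ref{thm:odd} gives the second decomposition.
\end{proof}

Inserting these groups in Theorem \ref{thm:higher} gives all higher Chow groups of $\Mb_2$ in terms of those of $k$.

\subsection{Ten or more markings}
Let $n\ge10$ and $k=\CC$, and consider the gluing morphism $i\colon\Mb_{1,1}\times\Mb_{1,n+1}\to\Mb_{2,n}$. For a zero-cycle $\gamma$ supported on $\cM_{1,n+1}$, the self-intersection formula gives
\[
\pr_{2*}i^*i_*\pr_2^*\gamma=-\gamma/24 .
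\]
So $\CH_0(\Mb_{1,n+1})\otimes\QQ$ embeds in $\CH_1(\Mb_{2,n})\otimes\QQ$. The cusp form of weight $12$ gives a nonzero holomorphic $11$-form on $\Mb_{1,n+1}$. By Roitman's theorem \cite{Roi}, the group of zero-cycles is then uncountable. This proves the last assertion of the Main Theorem. The obstruction is already present rationally, and is well known (see \cite{CL}).

\subsection{Extension to positive characteristic}
Let $n\le9$, and let $k$ have characteristic $p>5$. Choose a discrete valuation ring with residue field $k$ and fraction field $L$ of characteristic $0$. As in \cite[\S5.4]{DV}, there is a specialization homomorphism of rings
\[
\mathrm{sp}\colon\CH^*(\cX_L)\longrightarrow\CH^*(\cX_k).
\]
It preserves the $\lambda_i$ and the decorated strata. These generate the target by Section \ref{sec:strata}, so $\mathrm{sp}$ is surjective.

For $\ell\ne p$, smooth and proper base change identifies the $\ell$-adic cohomology of the two geometric fibers, compatibly with $\mathrm{sp}$ and with cycle classes. Thus an element of the kernel has trivial class in $H^*(\cX_{\overline L},\ZZ_\ell)$ for all $\ell\neq p$. By Theorem \ref{thm:cycle} it is killed by a power of $p$, and by Section \ref{sec:rel} it is zero. Hence $\mathrm{sp}$ is an isomorphism, which completes the proof of the Main Theorem.

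\end{document}
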